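\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\title{Approach to the Van Hove plateau\\ in the evolution of a mixed-phase fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The relation between transverse momentum and multiplicity at a first-order
transition is derived from the boost-invariant fluid equations without
transverse averaging. The fluid starts as a uniform cylinder of mixed phase,
bounded by the usual sonic deflagration front, and the hadronic equation of
state is general. It is shown that the plateau is approached only as
$(dN_{\rm ch}/dy)^{-1/2}$, however large the latent heat is. Its height and the
coefficient of the approach are obtained in closed form, and an inequality with
the same power holds throughout the mixed-phase range. The effective volume is
not constant in this limit, but grows in proportion to the multiplicity.
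\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Van Hove proposed that a first-order deconfinement transition should appear as
a plateau of $\langle p_t\rangle$ as a function of multiplicity \cite{vh}.
Kagiyama, Minaka and Nakamura examined this signal with fluid equations
averaged over the transverse plane and with the compressible bag model
\cite{kmn}. They found numerically that the structure is weak, and attributed
this to the small entropy jump between a resonance gas and the plasma. It
remains to be asked what happens without the averaging, and how flat the curve
becomes when the jump is large.

We answer these questions analytically for a fluid that starts in the mixed
phase. Let $R$ be its initial radius, $T_f$ the freeze-out temperature and
$S_f\propto dN_{\rm ch}/dy$ the final entropy per unit rapidity. The mean
transverse Lorentz factor at freeze-out, which determines $\langle p_t\rangle$
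in \cite{kmn}, is found to be
\begin{equation}
\langle\gamma_f\rangle=\frac{h_J}{T_f}
\left[1-\frac{16}{15}\,C_\gamma\,\delta+O(\delta^2\ln\delta^{-1})\right],
\qquad \delta\simeq\left(\frac{\pi j_JR^3}{2S_f}\right)^{1/2}. \label{main}
\end{equation}
The constants $h_J<T_c$, $j_J$ and $C_\gamma>0$ are given explicitly by the
hadronic equation of state. The latent heat does not enter them; it only limits
how small $\delta$ can be. We also give the corresponding formula for
Cooper--Frye averages, and a bound which does not require $\delta$ to be small.
The assumptions on the flow pattern are stated as (A1) and (A2) in \S3.

One ingredient is well known. The mixed phase has uniform pressure, so it is
not accelerated as a whole, as it is in the averaged equations. It is converted
into hadrons at its surface by a deflagration, or rarefaction shock
\cite{vh2,gkkm}. The closest earlier work is that of Friman, Kajantie and
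Ruuskanen \cite{fkr}, who studied this front in the expanding cylinder and
determined the flow rapidity as a function of multiplicity. Numerical solutions
with the front are given in \cite{kataja,bo,rg}, and an analytic flow inside
the mixed phase in \cite{biro}. The front, its velocity and the fact that it
produces entropy are taken from this literature. What we add is a construction
of the hadronic flow outside the front with controlled errors, the resulting
law (\ref{main}), and the bound. To our knowledge these are new.

The present interpretation of $\langle p_t\rangle$ data goes back to Blaizot
and Ollitrault \cite{bo}. The final energy and entropy are identified with
those of a uniform fluid in an effective volume proportional to $R^3$
\cite{mo,ggl}. The logarithmic slope of the curve is then argued to be the
squared sound velocity \cite{ggo} or the ratio $p/\varepsilon$ \cite{gav}.
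These relations have been derived for a constant sound velocity \cite{rocha},
and are otherwise tested by simulation. Equation (\ref{main}) gives an analytic
answer at a first-order transition, and it agrees with neither.

In \S2 the conditions on the equation of state are stated. In \S3 the front and
the hadronic flow are constructed and related to observables. In \S4 the bound
and the law (\ref{main}) are derived and evaluated in an example. Conclusions
and limitations are given in \S5.

%%%%%%%%%%%%%%%%%%%%%%
\section{Equation of state}

Chemical potentials are set to zero. The hadron phase is described by a smooth
function $p(T)$ on $T_f\le T\le T_c$, with
\begin{equation}
s=\frac{dp}{dT},\qquad \varepsilon=Ts-p,\qquad c^2=\frac{d\ln T}{d\ln s}.
\end{equation}
We assume $0<p\le\varepsilon$ and $0<c<1$. The subscript $H$ denotes hadronic
values at $T_c$, and $p_c=p(T_c)$. In the mixed phase the entropy density $s_m$
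lies between $s_H$ and $s_Q$, and
\begin{equation}
p=p_c,\qquad \varepsilon_m=T_cs_m-p_c,\qquad
e(s_m)\equiv\frac{\varepsilon_m}{s_m}=T_c-\frac{p_c}{s_m}. \label{mixed}
\end{equation}
No other property of the quark-gluon phase is used.

For hadronic matter moving with the sound velocity, define
\begin{equation}
h=\frac{T}{\sqrt{1-c^2}},\qquad j=\frac{sc}{\sqrt{1-c^2}},\qquad
F=hj,\qquad \Pi=p+cF .
\end{equation}
Here $j$, $F$ and $\Pi$ are the fluxes of entropy, energy and momentum. From
$d\ln h=d\ln T+c\,dc/(1-c^2)$ one finds
\begin{equation}
d\ln j=\frac{d\ln h}{c^2},\qquad
d\ln F=\frac{1+c^2}{c^2}\,d\ln h,\qquad
d\Pi=\frac{2F}{c}\,d\ln h. \label{diff}
\end{equation}
We impose two further conditions,
\begin{equation}
\frac{dh}{dT}>0,\qquad \Pi(T_f)<p_c. \label{cond}
\end{equation}
The first says that the hadron phase is thermodynamically normal in the sense
of \cite{rg}. It holds in particular if $c$ does not decrease with $T$. The
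second makes freeze-out occur behind the front. The compressible bag model is
covered for any parameters for which these conditions hold.

Since $\Pi$ is increasing and $\Pi(T_c)>p_c$, there is a unique temperature
$T_J$ with
\begin{equation}
\Pi(T_J)=p_c,\qquad T_f<T_J<T_c. \label{TJ}
\end{equation}
Values at $T_J$ carry the subscript $J$. Constants implied by $O(\cdot)$ may
depend on the hadronic equation of state, on $T_f$ and on the ratio $\tau_0/R$
introduced below, but not on $s_Q$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The fluid model without averaging}

\subsection{Evolution of the mixed phase}

Let $\tau$ be the longitudinal proper time, $r$ the transverse radius and $y$
the transverse rapidity of the fluid. Where the flow is smooth it obeys
\cite{baym}
\begin{align}
\partial_\tau(\tau rs\cosh y)+\partial_r(\tau rs\sinh y)&=0, \label{ent}\\
\partial_\tau(T\sinh y)+\partial_r(T\cosh y)&=0. \label{eul}
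\end{align}
The energy balance, which also holds across shocks, is
\begin{equation}
\partial_\tau(\tau rT^{\tau\tau})+\partial_r(\tau rT^{\tau r})=-rp, \label{en}
\end{equation}
with $T^{\tau\tau}=Ts\cosh^2y-p$ and $T^{\tau r}=Ts\sinh y\cosh y$.

At $\tau=\tau_0$ the fluid is at rest in $r<R$, with a uniform entropy density
$s_0$ in the range $s_H<s_0\le s_Q$. We put
\begin{equation}
\sigma=s_0\tau_0,\qquad S_0=\pi R^2\sigma,\qquad
\tau_H=\frac{\sigma}{s_H},\qquad
\lambda=\frac{\tau_H}{R}\le\frac{s_Q}{s_H}\,\frac{\tau_0}{R}. \label{lam}
\end{equation}
The multiplicity is varied through $\sigma$, at fixed $R$ and $\tau_0$. We
adopt the standard flow pattern \cite{fkr,kataja,rg}.

\medskip\noindent
(A1) {\it A core $r<a(\tau)$ stays at rest, with $s_m=\sigma/\tau$, until it is
consumed or until $\tau=\tau_H$. It is bounded by a front from which hadrons
emerge with the sound velocity.}

\medskip
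Let $v=-da/d\tau$, and let $T_*$ be the temperature just outside the front. In
the rest frame of the front, conservation of energy and momentum gives
\begin{equation}
\frac{T_cs_mv}{1-v^2}=F,\qquad Fv+p_c=\Pi, \label{rh}
\end{equation}
where hadronic quantities are taken at $T_*$. Hence
\begin{equation}
v=\frac{\Pi-p_c}{F}=c-\frac{p_c-p}{F},\qquad
s_m=\frac{F(1-v^2)}{T_cv}. \label{vs}
\end{equation}
For $T_J<T_*<T_c$ we have $0<v<c$. The ratio of the outgoing to the incoming
entropy flux is
\begin{equation}
\eta=\frac{j\sqrt{1-v^2}}{s_mv}=\frac{T_c}{h\sqrt{1-v^2}}.
\end{equation}
Differentiating with the help of (\ref{diff}), we obtain
\begin{align}
\frac{dv}{d\ln h}&=\frac{2c-v(1+c^2)}{c^2}>0, \label{dv}\\
\frac{d\ln s_m}{d\ln h}&=-\frac{2(c-v)(1-cv)}{c^2v(1-v^2)}<0, \label{ds}\\
\frac{d\ln\eta}{d\ln h}&=-\frac{(c-v)^2}{c^2(1-v^2)}<0. \label{deta}
\end{align}
Thus, as $s_m$ increases from $s_H$ to infinity, $T_*$ decreases from $T_c$ to
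$T_J$ and $v$ from $c_H$ to $0$. At the same time $\eta$ increases from $1$ to
$\eta_J=T_c/h_J$. The second law is therefore satisfied, and $h_J<T_c$.

Equations (\ref{rh}) and (\ref{vs}) give $c-v=(p_c-p)/F$ and
$F(1-cv)/v=\varepsilon_m+p$. Dividing (\ref{deta}) by (\ref{ds}) then yields
\begin{equation}
\frac{d\ln\eta}{d\ln s_m}=\frac{p_c-p}{2(\varepsilon_m+p)}
\le\frac{p_c}{2\varepsilon_m}=\frac12\,\frac{d\ln e}{d\ln s_m}. \label{key}
\end{equation}
Integration from $s_m$ to infinity gives $\eta_J/\eta\le(T_c/e)^{1/2}$, so that
\begin{equation}
\frac{e}{\eta}\le h_J\sqrt{\frac{e}{T_c}}
\le h_J\left(1-\frac{p_c}{2T_cs_m}\right). \label{gbound}
\end{equation}

By (\ref{vs}) and (\ref{dv}), $T_*$ and $v$ are smooth functions of
$1/s_m=\tau/\sigma$ near zero, and
\begin{equation}
v=\frac{F_J\tau}{T_c\sigma}+O(v^2),\qquad
\eta=\eta_J\left[1-\frac{c_J}{2}\,v+O(v^2)\right]. \label{small}
\end{equation}
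We define the small parameter of the problem by
\begin{equation}
\delta=\left(\frac{F_JR}{2T_c\sigma}\right)^{1/2}\propto\lambda^{-1/2}.
\label{delta}
\end{equation}
Integrating (\ref{small}), we find
\begin{equation}
a(\tau)=R\left[1-(\delta\tau/R)^2+O(\delta)\right]. \label{a}
\end{equation}
For small $\delta$ the core disappears at $\tau_b=(R/\delta)[1+O(\delta)]$,
long before $\tau_H\sim R/\delta^2$. Throughout this time $v=O(\delta)$.

\subsection{Evolution of the hadron phase}

The flow just outside a sonic front has an infinite gradient in $r$. To remove
this singularity we take $\tau$ and $T$ as independent variables. A dot denotes
$\partial/\partial\tau$ at fixed $T$, and a prime $\partial/\partial T$.
Equations (\ref{ent}) and (\ref{eul}) say that the forms
\[
\tau rs(\cosh y\,dr-\sinh y\,d\tau),\qquad T(\sinh y\,dr-\cosh y\,d\tau)
\]
are closed. With $\alpha=\cosh y-\dot r\sinh y$ and
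$\beta=\sinh y-\dot r\cosh y$, these conditions become
\begin{align}
\alpha y'+\left(\frac{\sinh y}{r}+\frac{\cosh y}{\tau}+\dot y\sinh y\right)r'
&=-\frac{\beta}{c^2T}, \label{A}\\
\beta y'+\dot y\cosh y\;r'&=-\frac{\alpha}{T}. \label{B}
\end{align}
The data on the front $T=T_*(\tau)$ are
\begin{equation}
r=a(\tau),\qquad y=\tanh^{-1}c(T_*)-\tanh^{-1}v. \label{data}
\end{equation}

If the motion of the front and the term $1/\tau$ are dropped, there is a
stationary solution $y=Y(T)$, $r=a\varrho(T)$, where
\begin{equation}
T\cosh Y=h_J,\qquad \varrho=\frac{j_J}{s\sinh Y}. \label{wind}
\end{equation}
With $V=\tanh Y$ it satisfies
\begin{equation}
Y'=-\frac{1}{TV},\quad
\frac{\varrho'}{\varrho}=\frac1T\left(\frac1{V^2}-\frac1{c^2}\right),\quad
V^2-c^2=(1-c^2)\left(1-\frac{h^2}{h_J^2}\right). \label{wind2}
\end{equation}
By (\ref{cond}), $\varrho'$ is negative on $T_f\le T<T_J$ and has a simple zero
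at $T_J$, where $\varrho=1$. Both $Y$ and $\varrho$ are smooth through $T_J$.

We now show that the full equations have a solution close to (\ref{wind}), with
an error governed by
\begin{equation}
\xi(\tau)=v+a/\tau .
\end{equation}
On the stationary solution, the determinant of the coefficients of $(y',r')$ in
(\ref{A}) and (\ref{B}) is $-\sinh^2Y/r\ne0$. The system can therefore be read
as an evolution equation in $T$. Its characteristic slopes $\mu=d\tau/dT$,
obtained by linearizing about (\ref{wind}), are the roots of
\begin{equation}
\begin{vmatrix}
r'\sinh Y-\mu\cosh Y & (1-c^{-2})\,T^{-1}\cosh Y-\mu\,r^{-1}\sinh Y\\
r'\cosh Y-\mu\sinh Y & (T\sinh Y)^{-1}
\end{vmatrix}=0 .
\end{equation}
Using (\ref{wind2}), we get
\begin{equation}
\mu_\pm=-\frac{r\,(V\mp c)(1\pm Vc)}{Tc^2V^2},\qquad
\mu_+-\mu_-=\frac{2r(1-V^2)}{TcV^2}>0 .
\end{equation}
The system is thus strictly hyperbolic on all of $T_f\le T\le T_J$, including
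the sonic point.

We use the standard theorem on existence and continuous dependence for
hyperbolic systems in two variables \cite{ch,ly}, in the following form.
Suppose that a smooth system $U_\zeta=G(\zeta,t,U,U_t)$ has a smooth solution
on $0\le\zeta\le1$, $|t|\le L$. Suppose also that along this solution
$\partial G/\partial U_t$ has real distinct eigenvalues of modulus less than
$L/2$. Change $G$ and the data at $\zeta=0$ by a sufficiently small amount
$\xi$ in $C^k$, for a fixed large $k$. Then the changed problem has a unique
nearby solution on $|t|\le L(1-\zeta/2)$, which differs from the original one
by $O(\xi)$ in $C^2$.

Fix a time $\bar\tau<\tau_b$, put $\bar a=a(\bar\tau)$, and take
\begin{equation}
t=\frac{\tau-\bar\tau}{\bar a},\qquad
\zeta=\frac{T_*(\tau)-T}{T_*(\tau)-T_f},\qquad U=(r/\bar a,\;y).
\end{equation}
The slopes $\mu_\pm/\bar a$ are bounded, so $L$ can be chosen independently of
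$\bar\tau$. The term $1/\tau$ becomes $\bar a/(\bar\tau+\bar at)$. This term
and the deviations of $T_*$ and (\ref{data}) from their stationary values are
$O(\xi(\bar\tau))$ on $|t|\le L$, together with their $t$-derivatives. The
interval ends before $\tau_b$, because $a$ changes on it only by a fraction
$O(\delta)$. The implicit function theorem brings (\ref{A}) and (\ref{B}) to
the form $U_\zeta=G$.

The theorem therefore applies to every $\bar\tau\ge\tau_1\equiv KR$, if $K$ is
a large enough constant and $\delta$ is small. Its constants do not depend on
$\bar a$, so it applies up to $\tau_b$. The local solutions agree on overlaps
by uniqueness. We obtain a solution for $\tau_1\le\tau<\tau_b$ and
$T_f\le T\le T_*$, with
\begin{equation}
r=a\,[\varrho(T)+O(\xi)],\qquad y=Y(T)+O(\xi),\qquad \dot r=O(\xi). \label{est}
\end{equation}

It remains to check that $T$ is a single-valued function of $r$. On the front,
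the values $r'=0$, $\dot r=-v$ and $y'=-1/(cT)$ solve both (\ref{A}) and
(\ref{B}), since (\ref{data}) gives $\beta/\alpha=c$. By the uniqueness in the
implicit function theorem they are the values taken by our solution. Now $r'/a$
is $C^1$-close to $\varrho'$, whose only zero is simple. Hence $r'<0$
everywhere outside the front.

The core, the front and this flow thus form an exact solution of the fluid
equations from $\tau_1$ until the last element freezes out. If its state at
$\tau_1$ is taken as the initial state, nothing more has to be assumed. To
connect it with the sharp edge at $\tau_0$, we need one assumption on the
initial transient. By (\ref{small}), the entropy emitted before $\tau_1$ is
$O(R^3)$, a fraction $O(\delta^2)$ of the total.

\medskip\noindent
(A2) {\it The matter emitted before $\tau_1$ freezes out without disturbing the
later flow, and contributes $O(R^3)$ to the final sums.}

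\subsection{Relation to observables}

Freeze-out takes place on $r=r_f(\tau)\equiv r(\tau,T_f)$, and the subscript
$f$ denotes values there.

\bigskip\noindent
(i) {\it Multiplicity}

The entropy per unit rapidity that crosses this surface is
\begin{equation}
dS_f=2\pi\tau r_fs_f\beta\,d\tau. \label{dS}
\end{equation}
On an isotherm the number of hadrons of each kind is proportional to the
entropy, so $dN_{\rm ch}/dy\propto S_f$. Averages $\langle\cdots\rangle$ over
the surface are taken with the weight $dS_f$.

\bigskip\noindent
(ii) {\it Energy}

The flux $T^{\tau r}-\dot r_fT^{\tau\tau}$ gives the final energy per unit
rapidity $E_f$ as
\begin{equation}
\frac{E_f}{S_f}=
\left\langle T_f\gamma_f+\frac{p_f\dot r_f}{s_f\beta}\right\rangle,
\qquad \gamma_f=\cosh y_f. \label{ES}
\end{equation}

\bigskip\noindent
(iii) {\it Transverse momentum}

In the prescription of \cite{kmn},
\begin{equation}
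\langle p_t\rangle=
\left[\langle m_t^{*2}\rangle\gamma_f^2-m_\pi^2\right]^{1/2}, \label{pt}
\end{equation}
where $\langle m_t^{*2}\rangle$ depends only on $T_f$. In the Cooper--Frye
prescription \cite{cf}, with or without resonance decays,
$\langle p_t\rangle$ has the form $\langle{\cal P}(y_f,\dot r_f)\rangle$. The
smooth function ${\cal P}$ is the flux of $p_t$ through a surface element
divided by the flux of particles.

%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic calculations}

\subsection{Arbitrary multiplicity}

In this subsection only (A1) is used. The hadronic flow may contain shocks, and
$\delta$ need not be small.

A point $x$ at depth $d=R-|x|$ is reached by the front at a time $\tau_x$, when
the core has the density $s_x=\sigma/\tau_x$. These are determined by
\begin{equation}
d=\int_{\tau_0}^{\tau_x}v\,d\tau
=\sigma\int_{s_x}^{s_0}\frac{v(s_m)}{s_m^2}\,ds_m. \label{depth}
\end{equation}
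If the front has not arrived by $\tau_H$, we set $s_x=s_H$ and
$\tau_x=\tau_H$. The energy and entropy delivered to the hadron phase are then
exactly
\begin{equation}
E_h=\sigma\int e(s_x)\,d^2x,\qquad S_h=\sigma\int\eta(s_x)\,d^2x. \label{Eh}
\end{equation}
Afterwards the energy can only decrease, by (\ref{en}), and the entropy can
only increase. Therefore
\begin{equation}
E_f/S_f\le\Gamma\equiv E_h/S_h .
\end{equation}

First, $\Gamma$ is strictly increasing in $\sigma$. In (\ref{depth}) both the
prefactor and the upper limit grow with $\sigma$. So $s_x$ does not decrease,
and it increases wherever the front arrives. The derivative of $\Gamma$ has the
sign of
\[
\int\left(\frac{de}{ds_m}-\Gamma\frac{d\eta}{ds_m}\right)_{s_x}
\frac{\partial s_x}{\partial\sigma}\,d^2x .
\]
By (\ref{key}) the bracket is at least $(de/ds_m)(1-\Gamma\eta/2e)$. This is
positive, because $\Gamma<T_c$, while (\ref{key}) and $p_c\le\varepsilon_H$
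give $e/\eta\ge e(s_H)\ge T_c/2$. The energy per entropy at hadronization
therefore has no flat portion and no dip.

Next we bound $\Gamma$. From (\ref{gbound}) and $1\le\eta\le\eta_J$,
\begin{equation}
\Gamma\le h_J\left[1-\frac{p_c}{2T_c\eta_JS_0}\int\tau_x\,d^2x\right].
\end{equation}
Since $F$ increases with $T$, (\ref{rh}) gives $v\le k\tau/\tau_H$ with
$k=c_H/(1-c_H^2)$. It follows from (\ref{depth}) that
\begin{equation}
\tau_x\ge\min\left\{\tau_H,\sqrt{2\tau_Hd/k}\right\}
\ge\tau_H\sqrt{d/R}\;\min\left\{1,\sqrt{2/(k\lambda)}\right\}.
\end{equation}
The mean of $\sqrt{d/R}$ over the disc is $8/15$. Thus, for every mixed-phase
start,
\begin{equation}
\frac{E_f}{S_f}\le h_J\left[1-\frac{4}{15}\,\frac{h_J}{T_c}\,
\frac{p_c}{T_cs_H}\,
\min\left\{1,\sqrt{\frac{2}{k\lambda}}\right\}\right]. \label{bound}
\end{equation}

\subsection{High multiplicity}

We now show that $h_J$ is the actual limit and that the power in (\ref{bound})
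is the right one. The method is to use an exact balance in which (\ref{est}) is
needed only to leading order.

Put $\ell=\ln\delta^{-1}$. From (\ref{a}), $v=O(\delta)$ and
$S_0\sim R^3/\delta^2$ we have
\begin{gather}
\Omega\equiv\int_{\tau_1}^{\tau_b}\pi a^2d\tau
=\frac{8\pi R^3}{15\,\delta}\,[1+O(\delta)],\qquad
\frac{F_J\Omega}{T_cS_0}=\frac{16}{15}\,\delta+O(\delta^2), \label{Om}\\
\int_{\tau_1}^{\tau_b}a^2\xi\,d\tau=O(R^3\ell),\qquad
\int_{\tau_1}^{\tau_b}\tau a\,\xi^2d\tau=O(R^3\ell). \label{err}
\end{gather}
Let $dA=2\pi av\,d\tau$ be the area swept by the front. Integration by parts
gives $\int\tau\,dA=\Omega+O(R^3)$.

The flow (\ref{est}) conserves entropy. By (\ref{small}) and (\ref{Eh}),
\begin{equation}
S_f=\eta_J\left[S_0-\frac{c_JF_J}{2T_c}\,\Omega\right]+O(R^3). \label{Sf}
\end{equation}
With (\ref{delta}) and $F_J=h_Jj_J$, this gives
$\delta^2=(\pi j_JR^3/2S_f)[1+O(\delta)]$, as stated in (\ref{main}).

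For the energy, write (\ref{en}) as
\begin{equation}
\partial_\tau[\tau r(T^{\tau\tau}+p_f)]+\partial_r(\tau rT^{\tau r})
=-r(p-p_f),
\end{equation}
and integrate over $a<r<r_f$, $\tau_1<\tau<\tau_b$. The flux through the
freeze-out surface is exactly $T_f\gamma_f\,dS_f$. The flux through the front
is $\tau(\varepsilon_m+p_f)\,dA=[T_c\sigma-(p_c-p_f)\tau]\,dA$. The content of
the layer at $\tau_1$ is $O(R^3)$. Since $dp=s\,dT$, the source at a given time
is
\begin{align}
\int_a^{r_f}(p-p_f)\,2\pi r\,dr
&=\int_{T_f}^{T_*}\pi(r^2-a^2)\,s\,dT\nonumber\\
&=\pi a^2\left[\int_{T_f}^{T_J}\varrho^2s\,dT-(p_J-p_f)+O(\xi)\right].
\end{align}
Adding these terms, and using $p_c-p_J=c_JF_J$ and (\ref{err}), we find
\begin{equation}
T_f\int\gamma_f\,dS_f=T_cS_0-
\Omega\left[c_JF_J+\int_{T_f}^{T_J}\varrho^2s\,dT\right]+O(R^3\ell).
\end{equation}
Division by (\ref{Sf}), with (\ref{Om}) and (\ref{wind}), yields the main
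result:
\begin{gather}
\langle\gamma_f\rangle=\frac{h_J}{T_f}
\left[1-\frac{16}{15}\,C_\gamma\,\delta+O(\delta^2\ell)\right], \label{gam}\\
C_\gamma=\frac{c_J}{2}+\frac{j_J}{h_J}
\int_{T_f}^{T_J}\frac{T^2\,dT}{s(T)\,(h_J^2-T^2)}>0. \label{Cg}
\end{gather}

The other observables also require $\langle\dot r_f\rangle$. By (\ref{est}) and
(\ref{dS}), $dS_f=2\pi j_J\tau a[1+O(\xi)]\,d\tau$. Integrating by parts and
using (\ref{err}),
\begin{equation}
\int\dot r_f\,dS_f=-2\pi j_J\int r_f\,(a-\tau v)\,d\tau+O(R^3\ell)
=-j_J\varrho_f\,\Omega+O(R^3\ell).
\end{equation}
Hence $\langle\dot r_f\rangle=-\frac{16}{15}\varrho_f\delta+O(\delta^2\ell)$.
By (\ref{est}) and (\ref{err}), the mean squares of $y_f-Y_f$ and of
$\dot r_f$ are $O(\delta^2\ell)$. A Taylor expansion then gives, for any smooth
${\cal P}$,
\begin{equation}
\langle{\cal P}\rangle={\cal P}-\frac{16}{15}\,\delta
\left[\frac{C_\gamma}{V_f}\,\frac{\partial{\cal P}}{\partial y_f}
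+\varrho_f\,\frac{\partial{\cal P}}{\partial\dot r_f}\right]
+O(\delta^2\ell), \label{P}
\end{equation}
where the right-hand side is evaluated at $y_f=Y_f$, $\dot r_f=0$. This covers
the Cooper--Frye value of $\langle p_t\rangle$. For (\ref{ES}) and (\ref{pt})
it reads
\begin{align}
\frac{E_f}{S_f}&=h_J\left[1-\frac{16}{15}\,C_E\,\delta+O(\delta^2\ell)\right],
\qquad C_E=C_\gamma+\frac{p_f\varrho_f^2}{F_J}, \label{EoS}\\
\langle p_t\rangle&=p_\infty\left[1-\frac{16}{15}
\left(1+\frac{m_\pi^2}{p_\infty^2}\right)C_\gamma\,\delta
+O(\delta^2\ell)\right], \label{ptres}
\end{align}
with $p_\infty^2=\langle m_t^{*2}\rangle h_J^2/T_f^2-m_\pi^2$.

\subsection{An example}

For a constant hadronic sound velocity, (\ref{TJ}) and (\ref{delta}) give
\begin{equation}
T_J=T_c\left(\frac{1-c^2}{2}\right)^{c^2/(1+c^2)},\qquad
F_J=\frac c2\,T_cs_H,\qquad \delta=\frac12\sqrt{\frac c\lambda}.
\end{equation}
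For massless pions $h_J=3^{1/4}T_c/\sqrt2=0.931\,T_c$, which corresponds to the
known entropy increase of about $7\%$. The integral (\ref{Cg}) is elementary:
\begin{equation}
C_\gamma=\frac{1}{2\sqrt3}+\frac{1}{3\sqrt3}
\ln\left[2\left(\frac{h_J^2}{T_f^2}-1\right)\right].
\end{equation}
With $T_c=196$ MeV and $T_f=135$ MeV, as in \cite{kmn}, we get
$C_\gamma=0.385$ and $C_E=0.598$. To first order,
\begin{equation}
\langle\gamma_f\rangle\simeq1.35\left(1-\frac{0.156}{\sqrt\lambda}\right),
\qquad
\frac{E_f}{S_f}\simeq0.931\,T_c\left(1-\frac{0.242}{\sqrt\lambda}\right).
\end{equation}
At this order $E_f/S_f$ comes within $1\%$ of its plateau only at
$\lambda\approx600$. A uniform mixed phase of volume $\pi R^3$ has
$e=T_c(1-1/4\lambda)$, and would do so at $\lambda=25$.

The compressible bag parameters of \cite{kmn} correspond to
$\varepsilon_H=0.874$ and $p_c=0.27$ GeV/fm$^3$, with $s_Q/s_H=2.7$ and
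$\tau_0=1.29$ fm. By (\ref{lam}), a mixed-phase start then has $\lambda\le4.3$
for $NN$-collisions and $\lambda\le0.5$ for $A=200$. In the latter case the
expansion (\ref{gam}) is not applicable, but the bound (\ref{bound}) is, under
the conditions of \S2. Equation (\ref{gbound}) at $s_m=s_H$ gives
$h_J\ge0.87\,T_c$. For any $c_H\le0.88$, the ratio $E_f/S_f$ therefore stays at
least $5\%$ below the plateau value.

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and discussion}

We have obtained the transverse momentum of a fluid that starts in the mixed
phase, without averaging over the transverse plane and for a general hadronic
equation of state. The plateau is fixed by $\Pi(T_J)=p_c$, and it is approached
as $(R^3/S_f)^{1/2}$. The conclusion of \cite{kmn}, that the transition is hard
to see in $\langle p_t\rangle$, is thereby made quantitative, and its cause is
not only a small entropy jump. By (\ref{lam}) and (\ref{bound}), the distance
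of $E_f/S_f$ from the plateau is at least of order $(s_H/s_Q)^{1/2}$ at fixed
$\tau_0/R$.

The square root comes from the lifetime of the core. The front moves more
slowly into denser matter, so the core lives for a time of order
$\sqrt{R\tau_H}$ rather than $R$. The longitudinal work grows with this time as
$S_0^{1/2}$, while the total energy grows as $S_0$.

This has a consequence for the effective-volume method. That method defines
$s_{\rm eff}$ by $\varepsilon/s=E_f/S_f$ and puts
$V_{\rm eff}=S_f/s_{\rm eff}$ \cite{ggl}. From (\ref{mixed}) and (\ref{EoS}),
\begin{equation}
s_{\rm eff}\to\frac{p_c}{T_c-h_J},\qquad
V_{\rm eff}\simeq\frac{T_c-h_J}{p_c}\,S_f\qquad(\delta\to0).
\end{equation}
The effective density saturates, and the effective volume grows linearly with
the multiplicity. At $s_{\rm eff}$ the sound velocity is zero, and
$p/\varepsilon$ tends to a positive constant. At a fixed volume one would
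instead have $p/\varepsilon\propto1/S_f$. The actual logarithmic slope of
(\ref{EoS}) or (\ref{ptres}), taken between two multiplicities in a fixed
ratio, is proportional to $S_f^{-1/2}$ and differs from all three. If it were
read as a squared sound velocity, a first-order transition would look like a
crossover. This does not conflict with the tests in \cite{ggo}, which were
restricted to smooth equations of state.

Finally we state the limits of the derivation. The late flow has been
constructed, but its development from a sharp edge rests on (A1) and (A2), and
we have not proved uniqueness among all weak solutions. Viscosity and
supercooling are neglected, and we have not checked (\ref{cond}) numerically
for the compressible bag model. A start in the pure quark-gluon phase is not
covered, since a rarefaction wave then sets the mixed phase in motion and a
second front can form \cite{rg}. The results concern first-order transitions,
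and not the crossover of physical QCD at zero baryon density.

\end{document}
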